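\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The cube--simplex conjecture for polytopes of subquadratic facet growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that every convex polytope of high enough dimension has a large face which is a simplex or a combinatorial cube. We prove this for every class of polytopes whose $m$-dimensional faces have $o(m^2)$ facets, with no assumption of simplicity or integrality. Examples include all generalized network flow polytopes and all Gelfand--Tsetlin polytopes. The proof uses a Helly-type property of facets to find a large face with a simple vertex, and then builds a cube at that vertex.
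\end{abstract}

\maketitle

\baselineskip=17pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview}

Simplices and cubes are expected to play the role for convex polytopes that cliques and independent sets play for graphs. In 1990, Kalai \cite{kal} proved that every $5$-polytope has a triangle or a quadrilateral as a face. He conjectured that, for all $\ell$ and $k$, every polytope of sufficiently high dimension has a face which is an $\ell$-simplex or a combinatorial $k$-cube. This is the \emph{cube--simplex conjecture}. We prove it for all classes of polytopes in which the number of facets of an $m$-dimensional face grows more slowly than $m^2$. More precisely, we show that a polytope with subexponentially many facets has a large simplex, a large cube, or a large face with quadratically many facets.

Earlier work follows three directions. The first treats special families: the conjecture holds for zonotopes by a theorem of McMullen \cite{mcm}, and for vertex-packing polytopes by Ramsey's theorem (see \cite[Section 1]{dfglz}). The second uses linear inequalities among flag numbers to find small $3$-faces in general polytopes \cite{mkk, dfglz}, though these need not be simplices or cubes. The third concerns simple polytopes. Kalai \cite{kal} settled the simple polytopes without triangles by combining Nikulin's bound on the average size of a face with a theorem of Blind and Blind \cite{bb}. Recently, De Loera, Fang, Guo, Lu and Zheng \cite{dfglz} proved the conjecture for all simple polytopes, and theirs is the work closest to ours.

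The averaging used for simple polytopes relies on all vertices lying in the same number of faces. Perturbing a polytope to make it simple does not remove this restriction, since the simplices and cubes of the perturbation may collapse in the limit. Our argument instead works near one carefully chosen vertex, and so applies to highly degenerate polytopes with arbitrary real data. We do not settle the conjecture for all polytopes. Our hypothesis also fails for some simple polytopes, so the result is independent of the one in \cite{dfglz}.

Section~\ref{s:defns} fixes terminology and states the main theorem. Section~\ref{s:corners} shows that a polytope without large simplices has a few facets with no common point, and deduces the existence of large faces with a simple vertex. Section~\ref{s:systems} turns the bound on facets into a Ramsey-type statement, and Section~\ref{s:cubes} uses it to construct cubes. We end in Section~\ref{s:apps} with applications, and with an example showing where the method stops.

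%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions} \label{s:defns}
\subsection{}

All polytopes are convex, and we refer to \cite{zie} for their basic properties. A polytope counts as one of its own faces, and \emph{cube} means combinatorial cube.

\begin{defn}
For $\ell \geq 2$, a polytope is \emph{$\ell$-free} if none of its faces is an $\ell$-dimensional simplex.
\end{defn}

\begin{defn}
A \emph{corner} of \emph{size} $t$ in a polytope $P$ is a pair $(G,v)$, where $G$ is a $t$-dimensional face of $P$ and $v$ is a simple vertex of $G$, that is, a vertex on exactly $t$ edges of $G$.
\end{defn}

Given a corner, we index its edges at $v$ by a linearly ordered set $T$. We choose affine coordinates in which $v$ is the origin of $\R^T$ and its neighbors $u_i$ are the unit vectors. The facets of $G$ through $v$ are then given by $x_i \geq 0$. We call the other facets \emph{far}; each has a unique inequality of the form $a \cdot x \leq 1$. For $S \subseteq T$, the face
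\[
G_S := G \cap \R^S
\]
has dimension $|S|$, and $(G_S, v)$ is again a corner. We write $S+j$ and $S-j$ for adding and removing one element.

Every simplex in this paper is found by the following observation.

\begin{lem} \label{l:simplex}
Let $F$ be a polytope and $y : F \to \R^s_{\geq 0}$ an injective affine map. Let $w, w_1, \ldots, w_s$ be points of $F$ such that $y(w) = 0$ and $y(w_j)$ is a positive multiple of the $j$-th unit vector. Suppose an affine function $h \geq 0$ on $F$ satisfies $h(w) > 0$ and $h(w_j) = 0$ for all $j$. Then $F$ is an $s$-simplex.
\end{lem}

\begin{proof}
Rescale so that the $y(w_j)$ are the unit vectors. Then $h = h(w)(1 - y_1 - \cdots - y_s)$, so $y(F)$ lies in the standard simplex. It also contains every vertex of that simplex.
\end{proof}

\subsection{}

Our main result is the following.

\begin{thm} \label{t:main}
Let $\ell, k \geq 2$ and $m \geq \max(10k, 27\ell^2)$. There exists $\varepsilon > 0$ such that every polytope of dimension $d \geq 2$ with at most $e^{\varepsilon d}$ facets has one of the following as a face:
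\begin{enumerate}
\item an $\ell$-simplex;
\item a $k$-cube;
\item an $m$-dimensional polytope with more than $m^2/(10\ell)$ facets.
\end{enumerate}
\end{thm}

\begin{cor} \label{c:class}
Let $\mathcal C$ be a class of polytopes, and suppose every $m$-dimensional face of a member of $\mathcal C$ has at most $\varphi(m)$ facets, where
\[
\liminf_{m \to \infty} \ \varphi(m)/m^2 \ = \ 0 .
\]
Then for all $\ell, k \geq 2$, every member of $\mathcal C$ of sufficiently high dimension has an $\ell$-simplex or a $k$-cube as a face.
\end{cor}

\begin{proof}
Choose $m \geq \max(10k, 27\ell^2)$ with $\varphi(m) \leq m^2/(10\ell)$, and take $\varepsilon$ from Theorem~\ref{t:main}. Choose $d \geq 2$ with $\varphi(d) \leq d^2 \leq e^{\varepsilon d}$. The theorem applies to any $d$-dimensional face of a member of $\mathcal C$, and alternative (3) cannot occur.
\end{proof}

\noindent
The proof of Theorem~\ref{t:main} has two halves. Theorem~\ref{t:corner} produces a large corner, and Theorem~\ref{t:local} finds a cube in it.

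%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Corners} \label{s:corners}
\subsection{}

We begin with a Helly-type property.

\begin{prop} \label{p:helly}
An $\ell$-free polytope of positive dimension has a set of at most $\ell$ facets with no common point.
\end{prop}

\begin{proof}
Let $P \subset \R^d$ have dimension $d$ and facet inequalities $h_1 \geq 0, \ldots, h_N \geq 0$. Let $\tau$ be the smallest positive value of $h_1$ at a vertex, and let $w$ be a vertex where it is attained.

For small generic $\delta_i > 0$, the polytope $P' = \{h_i \geq -\delta_i \text{ for all } i\}$ is simple. For a vertex $z$ of $P'$, let $I(z)$ be the set of $d$ inequalities that are tight at $z$. The equations $h_i = 0$ for $i \in I(z)$ have a unique solution $\pi(z)$, which is close to $z$. When the $\delta_i$ are small enough, $\pi(z)$ lies in $P$ and is therefore a vertex of $P$. Every vertex of $P$ arises in this way, as one sees by minimizing over $P'$ a linear function that exposes it.

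Among the vertices $z$ with $\pi(z) = w$, take one minimizing $h_1$. Put $I = I(z)$, write
\[
h_1 \ = \ \tau + \sum_{i \in I} c_i h_i ,
\]
and let $D = \{i \in I : c_i < 0\}$. At any point of $P$ where the $h_i$ with $i \in D$ vanish, we have $h_1 \geq \tau$. So the facets indexed by $D \cup \{1\}$ have no common point. It remains to show that $|D| < \ell$.

For $j \in D$, follow the edge of $P'$ at $z$ which leaves the $j$-th facet, and let $z_j$ be its other end. Since $h_1$ strictly decreases along this edge, the vertex $w_j = \pi(z_j)$ differs from $w$. We have $h_i(w_j) = 0$ for $i \in I - j$, and so $h_j(w_j) > 0$. Hence $h_1(w_j) < \tau$, which forces $h_1(w_j) = 0$. Now apply Lemma~\ref{l:simplex} to the face of $P$ where $h_i = 0$ for all $i \in I \setminus D$, with $y = (h_j)_{j \in D}$ and $h = h_1$. This face is a simplex of dimension $|D|$, so $|D| < \ell$.
\end{proof}

\begin{cor} \label{c:vertices}
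An $\ell$-free $d$-polytope has at least $\left(\frac{\ell}{\ell-1}\right)^d \geq e^{d/\ell}$ vertices.
\end{cor}

\begin{proof}
Write $f_0$ for the number of vertices. The case $d = 0$ is trivial. For $d > 0$, take facets $F_1, \ldots, F_r$ with no common point, where $2 \leq r \leq \ell$. Each vertex lies on at most $r-1$ of them, so
\[
f_0(P) \ \geq \ \frac{1}{r-1} \sum_{i=1}^r f_0(F_i) \ \geq \ \frac{\ell}{\ell-1} \, \min_i f_0(F_i).
\]
The facets are $\ell$-free, and the claim follows by induction.
\end{proof}

\begin{rem}
For simple polytopes, the idea behind Proposition~\ref{p:helly} is familiar from toric Mori theory \cite{reid}: when a facet is pushed inward, the first face to collapse is generically a simplex. The passage to $P'$ is the usual perturbation of linear programming. For $\ell = 2$, Corollary~\ref{c:vertices} is part of the theorem of Blind and Blind \cite{bb}.
\end{rem}

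\subsection{}

Applied to a polytope, Proposition~\ref{p:helly} gave a lower bound on the number of vertices. Applied to the vertex figures, it gives an upper bound, by naming each vertex with a few facets in the manner of \cite{el}. We compare the two.

\begin{thm} \label{t:corner}
An $\ell$-free polytope of dimension $d \geq 2$ with $N$ facets has a corner of size at least $d/(\ell \ln N)$.
\end{thm}

\begin{proof}
Let $t \geq 2$ be the largest size of a corner in $P$. Corners of size $s$ at a vertex $v$ correspond to faces of the vertex figure $P/v$ which are $(s-1)$-simplices. Thus $P/v$ is $t$-free, and it has at most $t$ facets with no common point. The corresponding facets of $P$ intersect exactly in $v$. Therefore $P$ has at most $N^t$ vertices, and Corollary~\ref{c:vertices} gives $e^{d/\ell} \leq N^t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
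\section{Systems of Facets} \label{s:systems}
\subsection{}

This section and the next are devoted to the following local statement.

\begin{thm} \label{t:local}
Let $\ell, k \geq 2$ and $m \geq \max(10k, 27\ell^2)$. There exists $t$ with the following property. Let $(G,v)$ be a corner of size at least $t$, such that $G$ is $\ell$-free and $G_U$ has at most $m^2/(10\ell)$ facets whenever $|U| = m$. Then $G_S$ is a $k$-cube for some $S$.
\end{thm}

Fix $\ell$, $k$, $m$ and such a corner, with index set $T$. To \emph{shrink} $T$ is to replace it by a subset $T'$, and $G$ by $G_{T'}$, where $|T'|$ is at least some function of $|T|$ that tends to infinity and depends only on $\ell$, $k$ and $m$. For instance, Ramsey's theorem lets us shrink $T$ so that a coloring of its $r$-subsets becomes constant, provided $r$ and the number of colors are bounded. We shrink only a bounded number of times. Taking $t$ large, we may therefore assume at every stage that $T$ is as large as needed.

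Subsets of $T$ are listed in increasing order, so an $r$-subset has one element in each \emph{position} $1, \ldots, r$.

\begin{defn}
A \emph{star} at position $p$ is a collection of $\ell$ distinct $r$-subsets of $T$ which agree in all positions other than $p$. It has the form $\{R + j : j \in J\}$, with $|R| = r-1$ and $|J| = \ell$.
\end{defn}

\begin{defn}
A \emph{system} $B$ of order $r$ assigns to each $r$-subset $S \subseteq T$ a far facet $B(S)$ of $G_S$. A collection $S_1, \ldots, S_n$ of $r$-subsets is \emph{coherent} if the smallest face containing $B(S_1), \ldots, B(S_n)$ does not contain $v$. A position is \emph{free} for $B$ if every star at that position is coherent.
\end{defn}

Let $U \subseteq T$ be any set containing $S_1, \ldots, S_n$. A face is the intersection of the facets containing it. So the collection is coherent if and only if some far facet of $G_U$ contains all the $B(S_i)$. We call such a facet a \emph{common lift}. Since $B(S_i)$ spans a hyperplane of $\R^{S_i}$ missing the origin, the inequality $a \cdot x \leq 1$ of a common lift restricts on $\R^{S_i}$ to the inequality of $B(S_i)$. Note also that a free position stays free when $T$ is shrunk.

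\subsection{}

The next proposition is the only place where the bound on the facets of $G_U$ is used. It is in the spirit of the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{er}.

\begin{prop} \label{p:free}
Let $B$ be a system of order $r \leq k$. After shrinking $T$, at most one position is not free for $B$.
\end{prop}

\begin{proof}
By Ramsey's theorem, we may assume that the coherence of a collection of at most $\max(\ell, 3)$ subsets of size $r$ depends only on its order type. If a position is not free, then no star at that position is coherent.

Suppose two positions $p$ and $q$ are not free. Let $s = \lfloor (m-r+2)/2 \rfloor$, and note that $s \geq 0.45\,m$ because $m \geq 10k$. Inside an $m$-subset $U$ of $T$, choose $r$ consecutive blocks, where blocks $p$ and $q$ have size $s$ and the others have size one. The $r$-subsets meeting every block form an $s \times s$ grid.

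For a far facet $A$ of $G_U$, let $E_A$ be the set of cells $S$ of the grid with $B(S) \subseteq A$. The sets $E_A$ cover the grid. Each has fewer than $\ell$ cells in any row or column, since $\ell$ such cells would form a coherent star. In particular $|E_A| < \ell s$.

Suppose some $E_A$ contains three cells in distinct rows and distinct columns. Then all $\binom{s}{3}^2$ triples of cells with the same order type are coherent, and each lies in some $E_{A'}$. Therefore
\[
\frac{s^6}{144} \ \leq \ \binom{s}{3}^2 \ \leq \ \frac{m^2}{10\ell} \cdot \frac{(\ell s)^3}{6} .
\]
This gives $s^3 \leq 2.4\, \ell^2 m^2$, and so $m < 27 \ell^2$, contrary to our assumption.

Hence no $E_A$ contains three such cells. By K\H{o}nig's theorem, each $E_A$ is covered by two lines of the grid, so $|E_A| < 2\ell$. Then $G_U$ has more than $s^2/(2\ell) > m^2/(10\ell)$ facets, a contradiction.
\end{proof}

In the other direction, the absence of simplices keeps certain positions from being free.

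\begin{lem} \label{l:neighbor}
Suppose each $B(S)$ contains $u_j$, where $j$ is the element of $S$ in position $p$. Then $p$ is not free for $B$.
\end{lem}

\begin{proof}
A common lift for a star $\{R + j : j \in J\}$ at $p$ would contain all $u_j$ with $j \in J$, but not $v$. By Lemma~\ref{l:simplex}, the face $G_J$ would be an $\ell$-simplex.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of Cubes} \label{s:cubes}
\subsection{}

We first identify the candidates for the far facets of a cube. For $i \neq j$, the polygon $G_{\{i,j\}}$ has exactly one far side containing $u_i$. Call it $f_{ij}$, and write its line as $x_i + a_{ij} x_j = 1$. Define
\[
\alpha_i(x) \ := \ 1 - x_i - \sum_{j \neq i} a_{ij} x_j .
\]
If all the polygons $G_{\{i,j\}}$ were triangles, their far sides would form a system of order two with no free position, by Lemma~\ref{l:neighbor}. Proposition~\ref{p:free} rules this out. After shrinking $T$, we may thus assume that none of them is a triangle, so that
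\begin{equation} \label{e:notriangle}
\alpha_i(u_j) > 0 \qquad \text{for all } i \neq j .
\end{equation}

\begin{defn}
The face $G_S$ is \emph{standard} if it is a cube whose pairs of opposite facets are given by the inequalities $x_i \geq 0$ and $\alpha_i \geq 0$, for $i \in S$. In this case $u_S$ denotes the vertex of $G_S$ opposite to $v$.
\end{defn}

\noindent
The faces $G_S$ with $|S| \leq 1$ are standard, with $u_\emptyset = v$. If $G_S$ is standard, so is $G_R$ for every $R \subseteq S$, and the points $u_R$ are the vertices of $G_S$.

Suppose $i \in S$ and $\alpha_i \geq 0$ on $G_S$. Then $\alpha_i = 0$ defines a face $A_i(S)$ of $G_S$. It is a far facet, since it contains the $|S|-1$ independent segments $f_{ij}$ and misses $v$.

\begin{lem} \label{l:extend}
Let $2 \leq \rho \leq k$, and suppose $\alpha_i \geq 0$ on $G_S$ whenever $|S| = \rho$ and $i \in S$. After shrinking $T$, we have $\alpha_i \geq 0$ on $G_{R \cup J}$ for every star $\{R + j : j \in J\}$ of $\rho$-subsets and every $i \in R$.
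\end{lem}

\begin{proof}
For each position $q$, consider the system $S \mapsto A_i(S)$, where $i$ is the element of $S$ in position $q$. By Lemma~\ref{l:neighbor} and Proposition~\ref{p:free}, after shrinking, every position other than $q$ is free for it. So for a star as in the statement, the facets $A_i(R+j)$ have a common lift in $G_{R \cup J}$. Its inequality agrees with $\alpha_i \geq 0$ on each $\R^{R+j}$, and hence on $\R^{R \cup J}$.
\end{proof}

\subsection{}

We prove Theorem~\ref{t:local} by induction on the dimension of the cube. Let $2 \leq r \leq k$, and assume that $G_S$ is standard whenever $|S| < r$. Our goal is to shrink $T$ so that $G_S$ is also standard whenever $|S| = r$. The first step is to show that the expected inequalities are valid.

\begin{lem} \label{l:valid}
After shrinking $T$, we have $\alpha_i \geq 0$ on $G_S$ whenever $|S| = r$ and $i \in S$.
\end{lem}

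\begin{proof}
For $r = 2$ this holds by definition, so let $r \geq 3$. By Ramsey's theorem, it suffices to exclude the case in which the inequality fails for every $S$, with $i$ the element in a fixed position $q$.

Since $\alpha_i(u_i) = 0$, some edge of $G_S$ joins $u_i$ to a vertex $w(S)$ at which $\alpha_i$ is negative. For $j \in S - i$, the face $G_{S-j}$ is standard and so does not contain $w(S)$. Thus $x_j(w(S)) > 0$ for all $j \in S-i$, and the edge lies only on far facets. Choose far facets $B_1(S), \ldots, B_{r-1}(S)$ whose equations cut out the line through $u_i$ and $w(S)$. Choose also a facet $C(S)$ which contains $w(S)$ but not $u_i$. After shrinking, either $C(S)$ is always the facet $x_i = 0$, or it is always far.

Apply Proposition~\ref{p:free} to $B_1, \ldots, B_{r-1}$, and also to $C$ if it is far. By Lemma~\ref{l:neighbor}, every position other than $q$ is free for all the $B_n$. Pick a position $p \neq q$. If $C$ is far, we may take $p$ to be free for $C$, because $r \geq 3$.

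Let $\{R + j : j \in J\}$ be a star at $p$, and let $i \in R$ be the element in position $q$. Take common lifts of $B_1, \ldots, B_{r-1}$ in $G_{R \cup J}$, and let $F$ be their intersection. This face contains $u_i$ and the points $w_j = w(R+j)$.

The map $y = (x_j)_{j \in J}$ is injective on $F$. Indeed, two points of $F$ with the same image differ by a vector of $\R^R$ which is parallel to all the facets $B_n(R+j)$. Such a vector is a multiple of $w_j - u_i$. Since $w_j - u_i$ has a nonzero $j$-th coordinate, the vector is zero.

Finally, either $x_i$ or a common lift of $C$ provides an affine function $h \geq 0$ which vanishes at every $w_j$ and is positive at $u_i$. By Lemma~\ref{l:simplex}, the face $F$ is an $\ell$-simplex, a contradiction.
\end{proof}

We may now apply Lemma~\ref{l:extend} for all $2 \leq \rho \leq r$, and we assume this has been done. It lets us move Lemma~\ref{l:neighbor} from $v$ to the other vertices $u_R$.

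\begin{lem} \label{l:load}
Let $B$ be a system of order $r$. Fix a position $p$ and a set of other positions. For an $r$-subset $S$, let $j$ be its element in position $p$, and let $R$ consist of its elements in the chosen other positions. Suppose that each $B(S)$ misses $u_R$ but contains a point $w(S) \in G_{R+j}$ with
\[
x_j(w(S)) > 0 \qquad \text{and} \qquad \alpha_i(w(S)) = 0 \ \text{ for all } i \in R .
\]
Then $p$ is not free for $B$.
\end{lem}

\begin{proof}
Take a star at $p$. Its members share the same set $R$; let $J$ be the set of their elements in position $p$. By Lemma~\ref{l:extend}, the equations $\alpha_i = 0$ for $i \in R$ define a face $F$ of $G_{R \cup J}$. It contains $u_R$ and the $\ell$ points $w(S)$. Since $G_R$ is standard, the linear parts of these $\alpha_i$ are independent on $\R^R$, so $(x_j)_{j \in J}$ is injective on $F$. If the star had a common lift, Lemma~\ref{l:simplex} would make $F$ an $\ell$-simplex.
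\end{proof}

The second step shows that $G_S$ looks like a cube at the $2^r - 1$ vertices already known.

\begin{lem} \label{l:simple}
After shrinking $T$, the following holds whenever $|S| = r$ and $R \subsetneq S$. The only far facets of $G_S$ containing $u_R$ are the $A_i(S)$ with $i \in R$.
\end{lem}

\begin{proof}
This is clear for $R = \emptyset$. Let $R = \{i\}$. The face $G_S$ lies in the simplicial cone with apex $u_i$ given by $\alpha_i \geq 0$ and $x_j \geq 0$ for $j \in S - i$. The extreme rays of this cone carry the edge $u_i v$ and the edges $f_{ij}$. So the cone is the tangent cone of $G_S$ at $u_i$, and $A_i(S)$ is the only far facet there.

Now suppose a far facet $B(S)$ contains $u_R$ and differs from all $A_i(S)$ with $i \in R$. Passing to a subset of $R$, we may assume that $R$ is minimal with $u_R \in B(S)$. By the first paragraph, $|R| \geq 2$. By Ramsey's theorem, it suffices to exclude the case where this happens for every $S$, with $R$ in fixed positions. For each $j \in R$, apply Lemma~\ref{l:load} with $R - j$ in place of $R$ and with $w(S) = u_R$. It shows that no position of $R$ is free for $B$, contradicting Proposition~\ref{p:free}.
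\end{proof}

By \eqref{e:notriangle}, the facets $A_i(S)$ are distinct. So for $R \subsetneq S$, the vertex $u_R$ lies on exactly $r$ facets of $G_S$, namely $A_i(S)$ for $i \in R$ and $x_i = 0$ for $i \in S \setminus R$. In particular it is simple, and
\begin{equation} \label{e:disjoint}
\alpha_i > 0 \ \text{ on } \ G_{S-i} \qquad \text{for all } i \in S .
\end{equation}

\subsection{}

It remains to find the last vertex of the cube. Write an $r$-subset as $S = R + i + j$, where $i < j$ are its two largest elements, and define
\[
H(S) \ := \ \{ x \in G_S : \alpha_n(x) = 0 \text{ for all } n \in R \} .
\]
This face is a polygon, since $u_R$ is simple. It has coordinates $(x_i, x_j)$, in which $u_R$ is the origin and its neighbors $u_{R+i}$ and $u_{R+j}$ lie on the positive axes. These neighbors are simple in $G_S$ as well, so the next sides of $H(S)$ lie in $A_i(S)$ and $A_j(S)$, respectively. These two sides are distinct by \eqref{e:disjoint}. Thus $H(S)$ has at least four sides.

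\begin{lem} \label{l:quad}
After shrinking $T$, every $H(S)$ is a quadrilateral.
\end{lem}

\begin{proof}
By Ramsey's theorem, we must exclude two cases: every $H(S)$ is a pentagon, or every $H(S)$ has at least six sides.

Walk around $H(S)$ from $u_R$. Let $\sigma(S)$ be the third side met when starting toward $u_{R+i}$, and $\sigma'(S)$ the third side met when starting toward $u_{R+j}$. Neither contains $u_R$, $u_{R+i}$ or $u_{R+j}$. Choose facets $B(S)$ and $B'(S)$ of $G_S$ which meet $H(S)$ exactly in $\sigma(S)$ and $\sigma'(S)$. They are far, since $x_i$ and $x_j$ are positive on these sides and, by \eqref{e:disjoint}, the other coordinates are positive on all of $H(S)$.

The first endpoint of $\sigma(S)$ lies in $A_n(S)$ for all $n \in R+i$, and $B(S)$ misses $u_{R+i}$. By Lemma~\ref{l:load}, position $r$ is not free for $B$. In the same way, position $r-1$ is not free for $B'$. In the case of pentagons we have $\sigma = \sigma'$ and may take $B = B'$, contradicting Proposition~\ref{p:free}.

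In the remaining case $\sigma(S) \neq \sigma'(S)$. After shrinking, position $r-1$ is free for $B$ and position $r$ is free for $B'$. Let $U$ consist of the first $r + \ell - 1$ elements of $T$. Write it as a set $R$ of size $r-2$ followed by $j_0 < j_1 < \cdots < j_\ell$. Taking common lifts gives affine functions $\beta, \beta' \geq 0$ on $G_U$ such that
\begin{align*}
\beta \ &\text{ defines } \ B(R + j_n + j_\ell) \quad \text{for } 0 \leq n < \ell, \\
\beta' \ &\text{ defines } \ B'(R + j_0 + j_n) \quad \text{for } 0 < n \leq \ell .
\end{align*}
Both are positive at $u_R$, and we scale them to equal $1$ there. The affine subspace of $\R^U$ where $\alpha_n = 0$ for all $n \in R$ has coordinates $x_{j_0}, \ldots, x_{j_\ell}$, with origin $u_R$. On this subspace,
\[
\beta' - \beta \ = \ c_0\, x_{j_0} + \cdots + c_\ell\, x_{j_\ell}
\]
for some real numbers $c_n$. We evaluate this function at the midpoints of four sides. Each midpoint lies in the open positive quadrant of its polygon.

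In $H(R + j_0 + j_\ell)$, the function is positive at the midpoint of $\sigma$ and negative at the midpoint of $\sigma'$. The first of these makes the smaller angle with the $x_{j_0}$-axis, so $c_0 > 0 > c_\ell$. At the midpoint of $\sigma(R + j_1 + j_\ell)$ the function is nonnegative, which forces $c_1 > 0$. At the midpoint of $\sigma'(R + j_0 + j_1)$ it is nonpositive, which forces $c_1 < 0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $|S| = r$, and let $u_S$ be the fourth vertex of $H(S)$. It lies on every $A_n(S)$, and so by \eqref{e:disjoint} it lies on no coordinate facet.

Let $R \subsetneq S$ and $n \in S$, and let $R'$ be the symmetric difference of $R$ and $\{n\}$. The vertex $u_{R'}$ lies on $r-1$ of the $r$ facets through the simple vertex $u_R$, so the two are adjacent. As $n$ varies, this accounts for all neighbors of $u_R$. The graph of $G_S$ stays connected when $u_S$ is removed. Hence $G_S$ has no vertices other than the $u_R$ with $R \subseteq S$.

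Each facet of $G_S$ contains a vertex other than $u_S$, and so is one of the $2r$ facets already listed. The incidences between vertices and facets are those of the $r$-cube, so $G_S$ is standard. This completes the inductive step, and the case $r = k$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $t$ from Theorem~\ref{t:local} and put $\varepsilon = 1/(\ell t)$. Suppose $P$ has at most $e^{\varepsilon d}$ facets and that neither (1) nor (3) holds. By Theorem~\ref{t:corner}, it has a corner of size at least $t$. By Theorem~\ref{t:local}, this corner contains a $k$-cube.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and Examples} \label{s:apps}
\subsection{}

We turn to two families from optimization whose members are often far from simple.

\begin{defn}
A \emph{generalized flow polytope} is a polytope of the form
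\[
\{ x \in \R^n : Mx = b, \ c \leq x \leq c' \},
\]
where each column of the real matrix $M$ has at most two nonzero entries.
\end{defn}

\noindent
These include the network flow, transportation and fractional $b$-matching polytopes, with arbitrary real capacities, demands and gains.

\begin{cor} \label{c:flow}
The cube--simplex conjecture holds for generalized flow polytopes.
\end{cor}

\begin{proof}
The class is closed under taking faces. By Corollary~\ref{c:class}, it suffices to show that a member $P$ of dimension $m \geq 1$ has at most $6m$ facets. Among all presentations of $P$, up to affine isomorphism, choose one with $n$ minimal and with no zero rows in $M$.

No variable is constant on $P$, for otherwise it could be removed. Hence $m = n - \operatorname{rank} M$, and no row has exactly one nonzero entry. If a row had exactly two, we could use it to eliminate one of its variables, merge the bounds, and delete the row. The merged column would again have at most two nonzero entries, contradicting minimality. So every row has at least three nonzero entries, and there are at most $2n/3$ rows. Thus $n \leq 3m$, and $P$ has at most $2n \leq 6m$ facets.
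\end{proof}

\begin{defn}
Let $\Gamma$ be a graph. A \emph{difference polytope} on $\Gamma$ has one variable for each node. It is defined by bounds on individual variables and on the differences $x_i - x_j$ along edges of $\Gamma$.
\end{defn}

\begin{cor} \label{c:minor}
For each fixed $h$, the cube--simplex conjecture holds for difference polytopes on graphs with no $K_h$ minor. In particular, it holds for all Gelfand--Tsetlin polytopes.
\end{cor}

\begin{proof}
Given an $m$-dimensional face, contract the edges of $\Gamma$ having a constraint that is tight on the whole face. Then delete the nodes whose variables are constant on it. The result is a minor of $\Gamma$ with $m$ nodes, and the face is affinely isomorphic to a difference polytope on this minor. By a theorem of Mader \cite{mad}, a simple graph with $m$ nodes and no $K_h$ minor has at most $C_h m$ edges. Each node and each pair of adjacent nodes contributes at most two facets. So Corollary~\ref{c:class} applies with $\varphi(m) = 2(1 + C_h)m$. Gelfand--Tsetlin polytopes are difference polytopes on planar graphs.
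\end{proof}

\subsection{}

When the small faces are simplices, a bound on the facets of the polytope itself is enough.

\begin{prop} \label{p:simplicial}
Let $2 \leq j < \ell$. There exists $c > 0$ such that, for large $d$, every $d$-polytope whose $j$-faces are simplices and which has at most $c\,(d/\ln d)^j$ facets has an $\ell$-simplex as a face.
\end{prop}

\begin{proof}
Suppose such a polytope is $\ell$-free and has $N \leq d^j$ facets. By Theorem~\ref{t:corner}, it has a corner $(G,v)$ of size $t \geq d/(j\ell \ln d)$. Each $G_S$ with $|S| = j$ is a simplex, so any $j$ of the neighbors $u_i$ lie on a common far facet of $G$. By Lemma~\ref{l:simplex}, no far facet contains $\ell$ of them. Since $G$ has at most $N$ facets, we get $\binom{t}{j} \leq N \binom{\ell-1}{j}$. This fails for large $d$ when $N \leq c\,(d/\ln d)^j$ and $c$ is small enough.
\end{proof}

\subsection{}

The exponent $2$ in Theorem~\ref{t:local} cannot be raised.

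\begin{exmp}
Start with the cube $[0,1]^t$ and truncate the faces $x_i = x_j = 1$ one after another, using inequalities $x_i + x_j \leq 2 - \delta_{ij}$ with rapidly decreasing $\delta_{ij} > 0$. The result $G$ is a $2$-truncated cube in the sense of \cite{bv}. Such polytopes are flag and have no triangular faces, so $G$ is $\ell$-free for all $\ell \geq 2$. At the origin, each face $G_U$ with $|U| = m$ has $2m + \binom{m}{2}$ facets. However, every $2$-face at the origin is a pentagon, so no cube of dimension at least two contains the origin.
\end{exmp}

\begin{rem}
This polytope is simple, so by \cite{kal} it has large cubes at other vertices. To pass beyond quadratic growth, one must therefore choose the corner with more care than Theorem~\ref{t:corner} does. We do not know how to do this, even for classes of polynomial facet growth.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
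\end{document}
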